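\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FCC}{\mathcal{F}C^\infty_{\mathrm b}(C^\infty_0(\mathbb R^d),\Gamma)}

\begin{document}

\begin{center}{\Large \bf
Binary jumps in continuum:\\ a short proof of the diffusion approximation
}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}
\noindent In a dynamics of binary jumps, the particles of an infinite configuration in $\R^d$ move two at a time. Finkelshtein, Kondratiev, Kutoviy and Lytvynov proved that the diffusively scaled generators of such a dynamics converge, in the $L^2$-space of a Poisson measure, to a generator of interacting Brownian particles. We give a short proof of this theorem under the original hypotheses. It rests on an exact formula for the scaled generator which contains no negative power of the scaling parameter, and which becomes the diffusion generator when the parameter is set to zero. The only probabilistic input is that a linear statistic of a Poisson configuration has finite moments. The same argument gives convergence almost surely and in every $L^p$, $p<\infty$.

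}
\vspace{3mm}

\section{Introduction}

We consider particle systems whose states are locally finite sets $\gamma\subset\R^d$, $d\in\N$, and we write $\Gamma$ for the collection of these sets. Suppose that any two particles $x_1,x_2\in\gamma$ jump together to $x_1+h_1$, $x_2+h_2$ at rate $q(x_2-x_1,h_1,h_2)\,dh_1\,dh_2$. This dynamics of binary jumps is described by the operator
\begin{multline}\label{gen}
(LF)(\gamma)=\sum_{\{x_1,\,x_2\}\subset\gamma}\int_{\R^d}dh_1\int_{\R^d}dh_2\,q(x_2-x_1,h_1,h_2)\\
\times\big(F(\gamma\setminus\{x_1,x_2\}\cup\{x_1+h_1,x_2+h_2\})-F(\gamma)\big).
\end{multline}
Finkelshtein, Kondratiev, Kutoviy and Lytvynov \cite{FKKL} constructed Markov processes of this type which are reversible with respect to a Poisson measure $\pi_z$. Their main result, \cite[Theorem~3]{FKKL}, concerns the operators $L_\eps$ obtained by making the jumps of order $\eps$ and speeding up time by $\eps^{-2}$. It states that $L_\eps F\to L_0F$ in $L^2(\Gamma,\pi_z)$ for all smooth cylinder functions $F$, where $L_0$ is a diffusion operator. A theorem of the same kind for the Kawasaki dynamics, in which particles jump singly, had been proved in \cite{KKL}.

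The only proof of \cite[Theorem~3]{FKKL} known to us is the original one. There, $F$ is extended to multiple configurations, and both the jump rate and the increment of $F$ are expanded by Taylor's formula. The product has four terms. One vanishes by symmetry, and each of the other three needs its own majorant and its own passage to the limit. The majorants are sums over pairs of particles, and their square integrability comes from a second moment formula derived from the Mecke identity.

We replace this scheme by two observations. First, after one reflection of the jump vector, the contribution of a pair to $L_\eps F$ is exactly the mean value of a continuous function over a square of side $\eps$, see \eqref{exact}. Thus there is no expansion, no singular term and no remainder. Second, this function is bounded by a multiple of a product $w(x_1)w(x_2)$. The whole sum over pairs is then controlled by $\big(\sum_{x\in\gamma}w(x)\big)^2$, and neither the Mecke identity nor a moment formula for pair sums is required.

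The one-dimensional calculus behind the first observation is classical. The left-hand side of \eqref{square} below is a conservative three-point difference scheme for $(\beta u')'$, cf.\ \cite{TS}, and writing difference quotients as (Steklov) averages of derivatives is a standard tool for such schemes, see e.g.\ \cite{JS}. Reflection symmetry is combined with the fundamental theorem of calculus in the study of local limits of nonlocal operators on $\R^d$ as well, see e.g.\ \cite[Section~3]{HK}. The use of a local supremum of a gradient to secure dominated convergence is taken from \cite{FKKL,KKL}.

Section~\ref{sec:dyn} fixes the notation. Section~\ref{sec:diff} contains the theorem and its proof, and ends with the variant for jumps which preserve $x_1+x_2$. We use no result of \cite{FKKL}. The other topics of that paper, namely the construction of the processes and the birth-and-death limit, are not treated here.

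\section{Scaled dynamics}\label{sec:dyn}

For $\gamma\in\Gamma$ and a function $f$ on $\R^d$, put $\la f,\gamma\ra:=\sum_{x\in\gamma}f(x)$. A dot stands for the Euclidean scalar product, and $B(x,R):=\{y\in\R^d\mid |y-x|\le R\}$.

Fix $z>0$, and let $\pi_z$ be the Poisson measure on $\Gamma$ with intensity $z\,dx$. By Campbell's theorem \cite[Section~3.2]{Kingman}, every bounded integrable function $w:\R^d\to[0,\infty)$ satisfies
\begin{equation}\label{Campbell}
\int_\Gamma e^{\la w,\gamma\ra}\,\pi_z(d\gamma)=\exp\bigg(z\int_{\R^d}\big(e^{w(x)}-1\big)\,dx\bigg)<\infty .
\end{equation}
In particular, $\la w,\cdot\ra$ is finite $\pi_z$-a.s.\ and has moments of all orders. Nothing else about $\pi_z$ will be used.

The class $\FCC$ of smooth cylinder functions consists of the functions
\begin{equation}\label{cyl}
F(\gamma)=g(\la\varphi,\gamma\ra),
\end{equation}
where $N\in\N$, the map $\varphi:\R^d\to\R^N$ is smooth and compactly supported, and $g:\R^N\to\R$ is smooth and bounded together with each of its derivatives. For $x\in\gamma$, we write $\nabla_xF(\gamma)$ and $\Delta_xF(\gamma)$ for the gradient and the Laplacian of $y\mapsto F(\gamma\setminus\{x\}\cup\{y\})$ at $y=x$.

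Given nonnegative even functions $a,b$ on $\R^d$ and $\eps>0$, let $L_\eps$ be the operator \eqref{gen} with the rate
\begin{equation}\label{rate}
q_\eps(x,h_1,h_2):=\eps^{-2d-2}a(h_1/\eps)a(h_2/\eps)\big(b(x)+b(x+h_2-h_1)\big).
\end{equation}
Since $b$ is even, the term of a pair in \eqref{gen} does not depend on how its two points are numbered.

\section{Diffusion limit}\label{sec:diff}

The hypotheses of the following theorem are those of \cite[Theorem~3]{FKKL}.

\begin{theorem}\label{main}
Let $a:\R^d\to[0,\infty]$ and $b:\R^d\to[0,\infty)$ be measurable functions such that:

{\rm a)} $a(x)$ depends only on $|x|$, and $b(-x)=b(x)$;

{\rm b)} $a$ and $b$ are Lebesgue integrable;

{\rm c)} $a$ vanishes outside a bounded set;

{\rm d)} $b$ is continuously differentiable, and $b$ and $\nabla b$ are bounded;

{\rm e)} for some $R>0$, the function $x\mapsto\sup_{y\in B(x,R)}|\nabla b(y)|$ is Lebesgue integrable.

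\noindent For $F\in\FCC$, define
\begin{equation}\label{L0}
(L_0F)(\gamma):=c\sum_{x\in\gamma}\,\sum_{y\in\gamma\setminus\{x\}}\big(b(x-y)\Delta_xF(\gamma)+\nabla b(x-y)\cdot\nabla_xF(\gamma)\big),
\end{equation}
where, with $x^1$ the first coordinate of $x$,
\begin{equation}\label{c}
c:=\int_{\R^d}a(x)\,dx\,\int_{\R^d}a(x)(x^1)^2\,dx .
\end{equation}
Then $L_\eps F\to L_0F$ in $L^2(\Gamma,\pi_z)$ as $\eps\to0$. The convergence also holds $\pi_z$-a.s.\ and in $L^p(\Gamma,\pi_z)$ for each $p\in[1,\infty)$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{FKKL}, the constant $c$ is printed without the factor $\int_{\R^d}a(x)\,dx$. This agrees with \eqref{c} when $a$ is a probability density. In general the factor must be present, because replacing $a$ by $\lambda a$ multiplies $L_\eps$ by $\lambda^2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be as in \eqref{cyl}, and choose $r>0$ so that $a$ and $\varphi$ vanish outside $B(0,r)$. Write $h=(h_1,h_2)$, and consider the finite measure $m(dh):=a(h_1)a(h_2)\,dh_1\,dh_2$ on $B(0,r)^2$. For $\gamma\in\Gamma$, $\{x_1,x_2\}\subset\gamma$ and $h\in B(0,r)^2$, we follow $b$ and $F$ along the line of the jump:
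\begin{align*}
\beta(t)&:=b\big(x_2-x_1+t(h_2-h_1)\big),\\
u(t)&:=g\big(\la\varphi,\gamma\setminus\{x_1,x_2\}\ra+\varphi(x_1+th_1)+\varphi(x_2+th_2)\big),\qquad t\in\R.
\end{align*}
As $\beta$ is $C^1$ and $u$ is smooth, the function
$$
k(s,t):=\frac{\partial}{\partial s}\big(\beta(s)u'(s-t)\big)=\beta'(s)u'(s-t)+\beta(s)u''(s-t)
$$
is continuous on $\R^2$. The dependence of $\beta$, $u$, $k$ on $\gamma,x_1,x_2,h$ is not displayed.

\medskip
{\it An exact formula.} For $m$-a.a.\ $h$, the points $x_1+\eps h_1$ and $x_2+\eps h_2$ are distinct and lie outside $\gamma$. Hence, after the substitution $h\mapsto\eps h$, the pair $\{x_1,x_2\}$ contributes to $(L_\eps F)(\gamma)$ the amount
$$
\eps^{-2}\int m(dh)\,\big(\beta(\eps)+\beta(0)\big)\big(u(\eps)-u(0)\big).
$$
The reflection $h\mapsto-h$ preserves $m$, $\beta(0)$ and $u(0)$, and turns $u(\eps)$ into $u(-\eps)$. We apply it only to the summand containing $\beta(0)$. The integrand becomes
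\begin{multline}\label{square}
\beta(\eps)\big(u(\eps)-u(0)\big)-\beta(0)\big(u(0)-u(-\eps)\big)\\
=\bigg[\beta(s)\int_0^\eps u'(s-t)\,dt\bigg]_{s=0}^{s=\eps}=\int_0^\eps\!\!\int_0^\eps k(s,t)\,ds\,dt .
\end{multline}
Therefore, term by term,
\begin{equation}\label{exact}
(L_\eps F)(\gamma)=\sum_{\{x_1,\,x_2\}\subset\gamma}\int m(dh)\int_0^1\!\!\int_0^1k(\eps s,\eps t)\,ds\,dt .
\end{equation}

{\it A product majorant.} Put
$$
w(x):=\mathbf 1_{B(0,2r)}(x)+\sup_{y\in B(x,4r)}\big(b(y)+|\nabla b(y)|\big).
$$
This function is bounded by d), and it is integrable. Indeed, e) holds with $4r$ in place of $R$, since finitely many translates of $B(0,R)$ cover $B(0,4r)$; moreover, $\sup_{B(x,4r)}b\le b(x)+4r\sup_{B(x,4r)}|\nabla b|$, and $b$ is integrable. We claim that
\begin{equation}\label{bound}
|k(s,t)|\le C\,w(x_1)w(x_2)\qquad\text{whenever }|s|\le1,\ |s-t|\le1,
\end{equation}
with $C$ depending only on $g$, $\varphi$ and $r$. By the chain rule, $|u'|$ and $|u''|$ are bounded by such a constant. If $|x_1|\le2r$, then $w(x_1)\ge1$ and $x_2-x_1+s(h_2-h_1)\in B(x_2,4r)$. Hence $\beta(s)\le w(x_2)$ and $|\beta'(s)|\le2r\,w(x_2)$, which gives \eqref{bound}. The case $|x_2|\le 2r$ follows by exchanging the indices, since $b$ is even. If $|x_1|,|x_2|>2r$, then $u$ is constant on $[-1,1]$, so $k(s,t)=0$.

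\medskip
{\it Passage to the limit.} Let $\la w,\gamma\ra<\infty$. By \eqref{bound}, the series \eqref{exact} converges absolutely for $0<\eps\le1$, and
\begin{equation}\label{dom}
|(L_\eps F)(\gamma)|\le C\,m\big(B(0,r)^2\big)\,\la w,\gamma\ra^2 .
\end{equation}
By \eqref{bound} and dominated convergence, its limit as $\eps\to0$ is obtained by putting $\eps=0$. Now $k(0,0)=\beta(0)u''(0)+\beta'(0)u'(0)$ is a quadratic form in $h\in\R^{2d}$, and by a) the matrix of second moments of $m$ is $c$ times the identity. So the integral of this form is $c$ times its trace:
\begin{multline*}
\int m(dh)\,k(0,0)=c\,b(x_2-x_1)\big(\Delta_{x_1}F(\gamma)+\Delta_{x_2}F(\gamma)\big)\\
+c\,\nabla b(x_2-x_1)\cdot\big(\nabla_{x_2}F(\gamma)-\nabla_{x_1}F(\gamma)\big).
\end{multline*}
Since $b$ is even and $\nabla b$ is odd, this is the sum of the terms of \eqref{L0} with $(x,y)=(x_1,x_2)$ and $(x,y)=(x_2,x_1)$. The series \eqref{L0} converges absolutely: only the finitely many $x\in\gamma\cap B(0,r)$ contribute, and for them $b(x-y)+|\nabla b(x-y)|\le w(y)$. Thus $(L_\eps F)(\gamma)\to(L_0F)(\gamma)$.

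By \eqref{Campbell}, this holds for $\pi_z$-a.a.\ $\gamma$, and the right-hand side of \eqref{dom} belongs to $L^p(\Gamma,\pi_z)$ for each $p\in[1,\infty)$. Dominated convergence on $\Gamma$ completes the proof.
\end{proof}

We close with a second model, for which the limit is stated without a detailed proof at the end of \cite[Section~4]{FKKL}. In it the two particles make opposite jumps:
\begin{multline*}
(\widetilde L_\eps F)(\gamma):=\eps^{-2}\sum_{\{x_1,\,x_2\}\subset\gamma}\int_{\R^d}dv\,a(v)\,b(x_2-x_1-\eps v)\\
\times\big(F(\gamma\setminus\{x_1,x_2\}\cup\{x_1+\eps v,x_2-\eps v\})-F(\gamma)\big).
\end{multline*}
Keep the assumptions and the notation above, but let $m$ be the image of $a(v)\,dv$ under $v\mapsto(v,-v)$. A pair then contributes $\eps^{-2}\int m(dh)\,\beta(\eps/2)(u(\eps)-u(0))$. The average of this integrand and its reflection is
$$
\frac12\Big(\beta(\eps/2)\big(u(\eps)-u(0)\big)-\beta(-\eps/2)\big(u(0)-u(-\eps)\big)\Big)
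=\frac12\int_{-\eps/2}^{\eps/2}\int_{-\eps/2}^{\eps/2}k(s,t)\,ds\,dt .
$$
So \eqref{exact} holds for $2\widetilde L_\eps$ with the square $[-\frac12,\frac12]^2$ in place of $[0,1]^2$, and \eqref{bound} applies as it stands. Hence, for $F\in\FCC$, the functions $\widetilde L_\eps F$ converge $\pi_z$-a.s.\ and in each $L^p(\Gamma,\pi_z)$, $1\le p<\infty$, to
$$
\frac{\tilde c}2\sum_{\{x_1,\,x_2\}\subset\gamma}\big(b(x_2-x_1)\,(D\cdot D)F(\gamma)+2\,\nabla b(x_2-x_1)\cdot DF(\gamma)\big),
$$
where $D:=\nabla_{x_2}-\nabla_{x_1}$ and $\tilde c:=\int_{\R^d}a(x)(x^1)^2\,dx$.

\end{document}
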